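\documentclass[12pt]{article}
\usepackage{amsmath}
\title{{\bf A geometry-independent bound on the effects of non-universal extra dimensions on the $\tau\rightarrow\mu\,\bar{\nu}_i\,\nu_i$ decay}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the $Z$ mediated decay $\tau\to\mu\,\bar\nu_i\nu_i$ in the general two Higgs doublet model with any number of non-universal extra dimensions. For every geometry, Higgs profile and cutoff, the Kaluza-Klein tower multiplies the four dimensional branching ratio by a factor between $1$ and $1/\cos^4\theta_W\simeq1.7$. Both limits are optimal, and the enhancement by two orders reported for two extra dimensions is absent. At one loop we also bound the branching ratio by those of $\tau\to\mu\gamma$ and $\tau\to\mu e^+e^-$, allowing for cancellations. Under mild conditions on the scalar masses it is below $6\times10^{-11}$ per neutrino flavor, about 500 times less than the model independent limit.
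\end{abstract}

\section{Introduction}

Lepton flavor violating (LFV) decays are unobservably rare in the standard model (SM), so their experimental limits constrain new physics directly. The limits relevant here are, at $90\%$ CL \cite{Belle,BelleII},
\begin{equation}
B_\gamma\equiv BR(\tau\to\mu\gamma)<4.2\times10^{-8},\quad
B_{ee}\equiv BR(\tau\to\mu e^+e^-)<1.6\times10^{-8}.
\label{limits}
\end{equation}
A recent search for the first mode \cite{BelleIIg} has not lowered its limit.

In the general two Higgs doublet model (2HDM), scalar loops generate a $Z\tau\mu$ vertex and with it the decay $\tau\to\mu\,\bar\nu_i\nu_i$ \cite{IltanSundu}. Iltan \cite{Iltan} added one or two non-universal extra dimensions (NUEDs), accessible to the gauge fields and the first doublet only. He found a branching ratio (BR) of $10^{-6}$ to $5\times10^{-5}$ in four dimensions, and an increase by up to two orders from the Kaluza-Klein (KK) modes of the $Z$ boson in six dimensions. The LFV $\tau$ decays of the four dimensional model are treated in detail in \cite{Omura}, and a relation between LFV $Z$ decays and radiative decays in a particular 2HDM was noted in \cite{NMC}. Model independently, the $Z\tau\mu$ coupling is constrained by decays into three charged leptons (see \cite{FCC} for a recent analysis). These allow a $Z$ mediated BR of about $3\times10^{-8}$ per neutrino flavor.

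The KK modes of the $W$ boson contribute to the Fermi constant. Nath and Yamaguchi \cite{Nath} computed this effect for flat extra dimensions and took it into account in the muon anomalous magnetic moment, and we follow their idea. The electroweak corrections at leading order in the inverse KK scale are known in five dimensions, for flat \cite{Masip,Barbieri} and general warped \cite{Delgado} backgrounds. The low energy ratio $\rho$ of neutral to charged current strengths is exactly one in a class of moose models \cite{Chivukula} and in five dimensional models with a bulk custodial symmetry \cite{Hirn}.

We obtain two results which, to our knowledge, are new. The first is the optimal two-sided bound (\ref{main}) on the effect of the extra dimensions. It needs no custodial symmetry and no expansion in the KK scale, and it holds in any dimension, including those in which the KK sums diverge. The second is the inequality (\ref{ceiling}), which bounds the BR itself for arbitrary complex $\tau\tau$ and $\tau\mu$ Yukawa couplings.

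In Section 2 we derive the BR and the bound on the KK contribution. In Section 3 we confront the BR with eq.~(\ref{limits}) and give our conclusions. The loop calculations are collected in the Appendix.

\section{$\tau\rightarrow\mu\,\bar\nu_i\,\nu_i$ decay in the general two Higgs doublet model with an arbitrary number of non-universal extra dimensions}

We take the metric $ds^2=e^{-2\sigma(y)}\eta_{\mu\nu}dx^\mu dx^\nu-ds_Y^2$, where $Y$ is a compact connected space of any dimension $d$, possibly with boundaries or orbifold points. The $SU(2)\times U(1)$ gauge fields and the doublet $\phi_1$ propagate in the bulk. The fermions and the doublet $\phi_2$ are confined to a brane at $y_0$, with
\begin{equation}
{\cal L}_Y=-\eta_{ij}\,\bar l_{iL}\,\phi_1(y_0)\,E_{jR}-\xi_{ij}\,\bar l_{iL}\,\phi_2\,E_{jR}+h.c.,\qquad
\phi_2=\begin{pmatrix}H^+\\ (h^0+iA^0)/\sqrt2\end{pmatrix}.
\end{equation}
As in \cite{Iltan}, $\phi_2$ has no vacuum expectation value and does not mix with $\phi_1$. Its components have masses $m_\pm$, $m_h$ and $m_A$. The vacuum expectation value $v(y)/\sqrt2$ of $\phi_1$ may have any profile.

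We denote by $B_Z$ the BR for one neutrino flavor due to the $Z$ boson and its KK modes, which is the quantity studied in \cite{Iltan}. If $\phi_2$ does not couple to electrons, $B_Z$ is the full one loop BR for $i=e$. For $i=\mu,\tau$ there are also charged current and box diagrams, and tree level $H^\pm$ exchange \cite{Omura}, to which our bounds do not refer. We neglect $m_e$ and $m_\mu$, and we neglect the momentum transfer $k^2\le m_\tau^2$ against all nonzero boson masses. The gauge propagators are taken at tree level.

For a real profile $u(y)$ define
\begin{equation}
K(u)=\frac{1}{{\rm Vol}\,Y}\int_Y e^{-2\sigma}|\nabla u|^2,\qquad
V(u)=\frac14\int_Y e^{-2\sigma}v(y)^2u^2,\qquad j(u)=u(y_0).
\end{equation}
We regulate the theory by restricting the profiles to a finite dimensional space which contains the constants and is the same for both gauge groups. A truncation of the KK towers is an example. Only the following properties are used:
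\begin{itemize}
\item $K$ is a non-negative quadratic form which vanishes only on constants.
\item $V$ is a non-negative quadratic form with $V(1)>0$.
\item $j$ is linear and $j(1)=1$.
\end{itemize}
Lattice regulators, thick branes and a localized vacuum expectation value are therefore covered as well.

We absorb the four dimensional couplings $g,g'$ into the fields and write $s=\sin\theta_W$, $c=\cos\theta_W$, with $s/c=g'/g$. At zero four momentum the transverse fields have the quadratic Lagrangian
\begin{equation}
\frac12\Big[\sum_{a=1}^3\frac{K(W^a)}{g^2}+\frac{K(B)}{g'^2}+V(W^1)+V(W^2)+V(W^3-B)\Big],
\end{equation}
with Lorentz indices contracted. For $Z=W^3-B$ and $A=s^2W^3+c^2B$ one has
\[
\frac{K(W^3)}{g^2}+\frac{K(B)}{g'^2}=\frac{c^2K(Z)}{g^2}+\frac{K(A)}{e^2}.
\]
The same substitution diagonalizes the four dimensional kinetic term, so the $Z$ and photon towers do not mix. The brane fields couple to $j(Z_\mu)$ with the charge $T_3-s^2Q$. Longitudinal components drop out because the massless lepton currents are conserved. Integrating out the $W$ and $Z$ towers gives
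\begin{align}
{\cal L}_{eff}&=-\tfrac12\,{\cal G}(1)\,(J^1\!\cdot J^1+J^2\!\cdot J^2)-\tfrac12\,{\cal G}(c^2)\,J_Z\!\cdot J_Z,\\
{\cal G}(\kappa)&=\max_u\Big\{2j(u)-\frac{\kappa K(u)}{g^2}-V(u)\Big\}.
\label{var}
\end{align}
Here we used $j^TM^{-1}j=\max_u(2j^Tu-u^TMu)$ for a positive definite matrix $M$. Muon decay measures ${\cal G}(1)=4\sqrt2\,G_F$, and we define $\rho={\cal G}(c^2)/{\cal G}(1)$.

The loops which change lepton flavor contain only brane fields. They therefore give the same vertex as in four dimensions,
\begin{equation}
j(Z_\mu)\;\bar\mu\gamma^\mu(\delta_LP_L+\delta_RP_R)\,\tau ,
\end{equation}
and the decay is described by
\[
-2\sqrt2\,G_F\,\rho\;[\bar\mu\gamma^\mu(\delta_LP_L+\delta_RP_R)\tau]\,[\bar\nu_i\gamma_\mu P_L\nu_i].
\]
Dividing its rate by that of $\tau\to e\bar\nu_e\nu_\tau$, whose BR is $B_0=0.178$, we get
\begin{equation}
B_Z=B_0\,\rho^2\,\big(|\delta_L|^2+|\delta_R|^2\big).
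\label{BR}
\end{equation}
At fixed Yukawa couplings and scalar masses, the extra dimensions enter only through $\rho^2$. Since eq.~(\ref{BR}) is a ratio of rates, this does not depend on how $g$ is fixed.

We now bound $\rho$. Any profile can be written as $u=u_0+u_\perp$, where $u_0$ is a constant and $u_\perp$ is orthogonal to the constants with respect to $V$. Then
\[
K(u)=K(u_\perp),\qquad V(u)=u_0^2\,V(1)+V(u_\perp),\qquad j(u)=u_0+j(u_\perp).
\]
The maximum in eq.~(\ref{var}) splits accordingly,
\begin{equation}
{\cal G}(\kappa)=\frac1{V(1)}+{\cal G}_\perp(\kappa),
\end{equation}
where ${\cal G}_\perp\ge0$ is the maximum over $u_\perp$. As $K$ and $V$ are non-negative,
\[
c^2\Big(\frac K{g^2}+V\Big)\le\frac{c^2K}{g^2}+V\le\frac K{g^2}+V .
\]
The maximum decreases when the quadratic form increases, and it is divided by $c^2$ when the form is multiplied by $c^2$. Hence ${\cal G}_\perp(1)\le{\cal G}_\perp(c^2)\le{\cal G}_\perp(1)/c^2$. With $x={\cal G}_\perp(1)/{\cal G}(1)$, which satisfies $0\le x<1$, we obtain
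\begin{equation}
1\le\rho\le1+x\tan^2\theta_W,\qquad\quad
1\le\frac{B_Z}{B_Z^{4D}}=\rho^2<\frac1{\cos^4\theta_W}\,.
\label{main}
\end{equation}

Neither limit can be improved. If the vacuum expectation value is localized on the lepton brane, then $V(u)\propto j(u)^2$. In that case $j(u_\perp)=0$ and $\rho=1$.

For the upper limit take the setting of \cite{Iltan}, a flat orbifold with constant $v(y)$. Let $M_n$ be the KK masses before symmetry breaking and $w_n=j(u_n)^2$ the weights of the normalized modes, with $M_0=0$ and $w_0=1$. Then $m_W=c\,m_Z$ and
\begin{equation}
\rho=\frac{S(m_Z)}{S(m_W)},\qquad S(m)=\sum_n\frac{w_n\,m^2}{m^2+M_n^2}.
\label{flat}
\end{equation}
Introduce $p_n=w_nm_W^2/[(m_W^2+M_n^2)\,S(m_W)]$, so that $\sum_np_n=1$ and $\sum_{n\ne0}p_n=x$. Subtracting the two sums term by term gives
\begin{equation}
\rho-1=\tan^2\theta_W\sum_np_n\,\frac{M_n^2}{M_n^2+m_Z^2}.
\label{average}
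\end{equation}
The number of modes below a cutoff $\Lambda$ grows like $(\Lambda R)^d$, where $R$ is the radius, and at an orbifold fixed point $w_n\geq1$ for the even modes. Thus $S$ diverges for $d\ge2$. For $d=2$ it diverges logarithmically, although it was taken to converge in \cite{Iltan}. Each $p_n$ then tends to zero as $\Lambda\to\infty$, while the fraction in eq.~(\ref{average}) tends to one at large $M_n$. Therefore
\begin{equation}
\lim_{\Lambda\to\infty}\frac{B_Z}{B_Z^{4D}}=\frac{1}{\cos^4\theta_W}\qquad\mbox{for every }d\ge2\mbox{ and every }R .
\label{limit}
\end{equation}
At finite cutoff, with $M_1$ the lightest nonzero KK mass, eq.~(\ref{average}) gives
\begin{equation}
\frac{M_1^2}{M_1^2+m_Z^2}\;x\tan^2\theta_W\le\rho-1\le x\tan^2\theta_W .
\label{narrow}
\end{equation}
Here $x$ is the share of the KK modes in the Fermi constant. It fixes $\rho-1$ to relative accuracy $m_Z^2/M_1^2$, whatever the dimension and the cutoff.

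It remains to give the vertex. Let $m_1\le m_2$ be the masses of $h^0$ and $A^0$ in increasing order. At one loop and at leading order in $m_\tau^2$ over the squared scalar masses, the Appendix gives
\begin{equation}
\delta_L=\frac{(\xi\xi^\dagger)_{\mu\tau}}{64\pi^2}\,F(t),\qquad
\delta_R=-\frac{(\xi^\dagger\xi)_{\mu\tau}}{64\pi^2}\,F(t),\qquad
t=\frac{m_2^2-m_1^2}{m_2^2+m_1^2},
\label{vertex}
\end{equation}
\begin{equation}
F(t)=\frac1{2t}\ln\frac{1+t}{1-t}-1=\sum_{n\ge1}\frac{t^{2n}}{2n+1}\le\frac{t^2}{3(1-t^2)}.
\label{F}
\end{equation}
The function $F$ is not new. It is the zero momentum limit of the known flavor diagonal vertex (see for example \cite{Abe}).

\section{Discussion}

We use $s^2=0.231$, $\alpha=1/137$, $m_\tau=1.777$ GeV and $v=(\sqrt2G_F)^{-1/2}=246.2$ GeV. Eq.~(\ref{main}) then limits the enhancement to a factor below $1.7$. The much larger factor in \cite{Iltan} arises because the tower is included in the $Z$ line but not in the ordinary weak decays which determine $G_F$ and the $\tau$ width.

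For one flat dimension $S(m)=\pi mR\coth(\pi mR)$, and $\rho^2\simeq1.2$ even at $1/R=200$ GeV. Electroweak data restrict the flat case much further. There $x\le\sum_{n\ne0}w_nm_W^2/M_n^2$, which at leading order is the oblique parameter $W$. The fit $W=(-0.4\pm0.8)\times10^{-3}$ of \cite{Barbieri} gives $x<2\times10^{-3}$, and by eq.~(\ref{narrow}) the enhancement is at most about $0.1\%$.

We next ask how large $B_Z$ itself can be. Following \cite{Iltan} we keep only the couplings $\xi_{\tau\tau}$, $\xi_{\tau\mu}$ and $\xi_{\mu\tau}$ of $\phi_2$, but we take them as independent complex numbers. Define
\[
r_L=|\xi_{\mu\tau}\xi_{\tau\tau}|,\qquad r_R=|\xi_{\tau\mu}\xi_{\tau\tau}|,\qquad r=\sqrt{r_L^2+r_R^2},
\]
\[
\Sigma=\frac1{m_1^2}+\frac1{m_2^2},\qquad
\ell=\ln\frac{m_1^2}{m_\tau^2}-\frac52,\qquad
\lambda=\frac{m_2^2-m_1^2}{v^2},\qquad
N=\frac{\sqrt{48\pi^3\alpha B_0}}{32\pi^2G_F}.
\]
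We assume $\ell>0$ and $m_\pm\ge m_1/\sqrt2$. The three decays then obey
\begin{align}
\sqrt{B_Z}&\le\frac{\rho\,\lambda}{111}\;Nr\Sigma\;t,\label{i1}\\
\sqrt{B_\gamma}&\ge Nr\Sigma\,\Big(\ell\,t-\frac16\Big),\label{i2}\\
\sqrt{B_{ee}}&\ge Nr\Sigma\;\frac{\ell+7/6}{360}.\label{i3}
\end{align}
The first line follows from eqs.~(\ref{BR}), (\ref{vertex}) and (\ref{F}), since $t^2/[3(1-t^2)]=\lambda v^2\,t\,\Sigma/12$ and $24\sqrt2\,\sqrt{48\pi^3\alpha}=111.9$. The other two are derived in the Appendix.

The $\tau\to\mu\gamma$ amplitude can vanish near $\ell t=1/6$, so this decay alone does not bound $B_Z$. The photon charge radius, which underlies eq.~(\ref{i3}), cannot vanish there because all its terms have the same sign. Eqs.~(\ref{i2}) and (\ref{i3}) give
\[
Nr\Sigma\,\ell\,t\le\sqrt{B_\gamma}+\frac{Nr\Sigma}{6}\le\sqrt{B_\gamma}+\frac{60\sqrt{B_{ee}}}{\ell+7/6}.
\]
Inserting this in eq.~(\ref{i1}) eliminates the Yukawa couplings:
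\begin{equation}
\sqrt{B_Z}\le\frac{\rho\,\lambda}{111\,\ell}\left[\sqrt{B_\gamma}+\frac{60\sqrt{B_{ee}}}{\ell+7/6}\right].
\label{ceiling}
\end{equation}
If $\ell t>1/6$, eqs.~(\ref{i1}) and (\ref{i2}) also give
\begin{equation}
\sqrt{B_Z}\le\frac{\rho\,\lambda\,\sqrt{B_\gamma}}{111\,[\ell-1/(6t)]}.
\label{ceiling2}
\end{equation}

For a numerical bound we assume $m_1\ge100$ GeV, so that $\ell\ge5.56$, and $\lambda\le8\pi/3$. In the usual notation $\lambda=|\lambda_5|$, and the latter condition follows from the tree level unitarity limits $|\lambda_3+2\lambda_4\pm3\lambda_5|\le8\pi$ of the 2HDM \cite{Ginzburg}. We insert eq.~(\ref{limits}) and distinguish two cases.

For $t\ge1/10$, eq.~(\ref{ceiling2}) gives $\sqrt{B_Z}<4.0\times10^{-6}\rho$.

For $t<1/10$ we have $\lambda\le\min\{8\pi/3,\;2m_1^2/(9v^2)\}$. The two entries are equal at $m_1=1.51$ TeV, where $\ell=10.99$. With this $\lambda$, the right side of eq.~(\ref{ceiling}) decreases with $m_1$ above that mass. Below it the right side increases, because $m_1^2/\ell$ and $m_1^2/[\ell(\ell+7/6)]$ increase for $\ell\ge5.56$. Its maximum is therefore at $m_1=1.51$ TeV and equals $5.7\times10^{-6}\rho$.

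In both cases
\begin{equation}
B_Z<3.3\times10^{-11}\,\rho^2<5.6\times10^{-11}.
\label{number}
\end{equation}
For comparison, eq.~(\ref{axial}) below gives $B_Z\le2B_{ee}<3.2\times10^{-8}$ without any information on the origin of the vertex.

Under these assumptions the coefficient of $\rho^2$ in eq.~(\ref{number}) cannot be lowered by more than a factor of about 20. Indeed, the point $m_h=m_\pm=500$ GeV, $m_A=860$ GeV, $\xi_{\tau\mu}=0$, with real couplings and $\xi_{\mu\tau}\xi_{\tau\tau}=0.02$, has $\lambda=8.1$, $B_\gamma=3.7\times10^{-8}$, $B_{ee}<10^{-9}$ and $B_Z=1.7\times10^{-12}\rho^2$.

Eqs.~(\ref{ceiling})--(\ref{number}) are one loop results at leading order in the lepton masses. We estimate the mass terms omitted from $\delta_{L,R}$ as $r\Sigma\,m_\tau^2\,\ell/(64\pi^2)$. By eq.~(\ref{i3}) this is below $10^{-6}$, whereas eq.~(\ref{number}) corresponds to a coupling of $1.4\times10^{-5}$. A large top quark coupling of $\phi_2$ would add two loop terms to $\tau\to\mu\gamma$ \cite{Omura} and is outside our assumptions. It would not affect eq.~(\ref{main}).

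We do not reproduce the four dimensional values of \cite{Iltan}. The largest couplings used there correspond to $r_L=r_R=1.65\times10^{-3}$. The scalar masses are not specified, and for $m_h=100$ GeV and $m_A=200$ GeV we find $B_Z=6\times10^{-14}\rho^2$. Values of $10^{-6}$ or more are in any case excluded by $B_Z\le2B_{ee}$.

Our conclusions are the following:
\begin{itemize}
\item For any number of NUEDs, and any geometry and cutoff common to the two gauge groups, the KK modes increase the $Z$ mediated BR by a factor between $1$ and $1/\cos^4\theta_W$. On a flat orbifold with $d\ge2$ the complete tower gives exactly the upper value, independently of the radius.
\item With the three $\tau$ couplings above, $m_1\ge100$ GeV, $m_\pm\ge m_1/\sqrt2$ and $\lambda\le8\pi/3$, the one loop $Z$ mediated BR is below $5.6\times10^{-11}$ per neutrino flavor. Better limits on $\tau\to\mu\gamma$ and $\tau\to\mu e^+e^-$ will lower this number through eq.~(\ref{ceiling}).
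\end{itemize}

\section{Appendix}

\paragraph{The $Z$ vertex.}
We set the lepton masses and $k$ to zero and treat $Z_\mu\equiv j(Z_\mu)$ as a constant background. The field $\phi=(h^0+iA^0)/\sqrt2$ has charge $z=-1/2$ and the mass term $-M^2|\phi|^2-\frac12\Delta(\phi^2+\phi^{*2})$, where $M^2=(m_h^2+m_A^2)/2$ and $\Delta=(m_h^2-m_A^2)/2$. Let $q$ be its covariant momentum, that is, the momentum plus $zZ$. Inverting the $2\times2$ kinetic matrix gives
\begin{align}
\langle\phi\phi^*\rangle&=i\Big[q^2-M^2-\frac{\Delta^2}{(q-2zZ)^2-M^2}\Big]^{-1}\nonumber\\
&=\frac{i\,(q^2-M^2)}{(q^2-m_h^2)(q^2-m_A^2)}+\frac{4i\,z\,\Delta^2\;q\cdot Z}{(q^2-m_h^2)^2(q^2-m_A^2)^2}+O(Z^2).
\end{align}
The Yukawa vertex conserves the $Z$ charge. The first term therefore yields a self energy which depends only on the covariant momentum of the external lepton. It is removed by the wave function renormalization and leaves no flavor changing vertex. The same holds for the whole $H^\pm$ loop. The contraction $\langle\phi\phi\rangle$ flips the chirality and requires a lepton mass.

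The second term is finite and gives, for right handed external leptons,
\begin{align}
i\,\delta_R\,\gamma\cdot Z&=(-i)^2(\xi^\dagger\xi)_{\mu\tau}\int\frac{d^4q}{(2\pi)^4}\,\frac{i\,\gamma\cdot q}{q^2}\,\frac{4i\,z\,\Delta^2\;q\cdot Z}{(q^2-m_h^2)^2(q^2-m_A^2)^2}\nonumber\\
&=\frac{i\,z\,(\xi^\dagger\xi)_{\mu\tau}}{16\pi^2}\,\gamma\cdot Z\int_0^\infty\frac{\Delta^2\,u\,du}{(u+m_h^2)^2(u+m_A^2)^2}.
\end{align}
The last integral equals $F(t)/2$. For left handed leptons the scalar line is reversed, so $z\to-z$ and $\xi^\dagger\xi\to\xi\xi^\dagger$. This proves eq.~(\ref{vertex}).

\paragraph{The decay $\tau\to\mu\gamma$.}
No KK mode enters at one loop. Eqs.~(17) and (18) of \cite{Omura}, for vanishing Higgs mixing, read $B_\gamma=48\pi^3\alpha B_0\,(|A_L|^2+|A_R|^2)/G_F^2$ with
\begin{align}
32\pi^2A_L&=\xi_{\tau\mu}^*\Big[\xi_{\tau\tau}^*\,D+\frac{\xi_{\tau\tau}}6\Big(\Sigma-\frac1{m_\pm^2}\Big)\Big],\qquad
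32\pi^2A_R=\xi_{\mu\tau}\Big[\xi_{\tau\tau}\,D+\frac{\xi_{\tau\tau}^*}6\,\Sigma\Big],\nonumber\\
D&=f(m_h^2)-f(m_A^2),\qquad f(u)=\frac1u\Big(\ln\frac u{m_\tau^2}-\frac32\Big).
\end{align}
For $u\ge m_1^2$ we have $-f'(u)\ge\ell/u^2$. Hence $|D|\ge\ell\,(m_1^{-2}-m_2^{-2})=\ell\,t\,\Sigma$. The condition $m_\pm^2\ge m_1^2/2$ implies $|\Sigma-m_\pm^{-2}|\le\Sigma$. The triangle inequality, applied to each amplitude, now gives eq.~(\ref{i2}).

\paragraph{The decay $\tau\to\mu e^+e^-$.}
For each muon chirality $\chi$, the non-dipole part of the amplitude is
\[
-2\sqrt2\,G_F\,[\bar\mu\gamma^\mu P_\chi\tau]\,[\bar e\gamma_\mu(\epsilon_V+\epsilon_A\gamma_5)e],\qquad
\epsilon_A=\frac{\rho\,\delta_\chi}2,\quad \epsilon_V=\epsilon_\gamma-(1-4s^2)\,\epsilon_A .
\]
Here $\epsilon_\gamma$ is the photon charge radius term. The KK photons change it only at relative order $k^2/M_1^2$. Its modulus is
\[
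|\epsilon_\gamma|=\frac{4\pi\alpha\,r_\chi\,C(k^2)}{32\sqrt2\,\pi^2G_F}.
\]
A neutral scalar of mass $m$ contributes to $k^2C(k^2)$ the amount
\begin{equation}
\frac12\int_0^1da\int_0^{1-a}db\,\Big[-\ln\frac{\cal D}{{\cal D}_0}+\frac{m_\tau^2+ab\,k^2}{\cal D}-\frac{m_\tau^2}{{\cal D}_0}\Big],
\end{equation}
where ${\cal D}_0=(1-a-b)\,m^2+(a+b)\,m_\tau^2$ and ${\cal D}={\cal D}_0-ab\,k^2$. To the order considered, the external masses and the chirality flipping terms affect only the dipole.

For $0<k^2\le m_\tau^2$ we have $0<{\cal D}\le{\cal D}_0$, so the integrand is at least $ab\,k^2\,(2/{\cal D}_0+m_\tau^2/{\cal D}_0^2)$. With $u=a+b$, the contribution to $C$ is thus at least
\[
\frac1{12}\int_0^1du\,u^3\Big(\frac2{{\cal D}_0}+\frac{m_\tau^2}{{\cal D}_0^2}\Big)=\frac1{6m^2}\Big(\ln\frac{m^2}{m_\tau^2}-\frac43\Big),
\]
at leading order in $m_\tau^2/m^2$. The $H^\pm$ loop occurs only for $\chi=R$ and adds the positive term $1/(18m_\pm^2)$. These values at $k^2=0$ are the standard ones \cite{Hisano}. It follows that $C(k^2)\ge\Sigma\,(\ell+7/6)/6$ over the whole phase space.

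Let $\zeta=k^2/m_\tau^2$, and let $T(\zeta)$ be the suitably normalized dipole form factor. Adding the longitudinal and transverse polarizations of the electron pair gives
\begin{equation}
\frac{dB_{ee}}{d\zeta}=4B_0\,(1-\zeta)^2\sum_\chi\Big[|\epsilon_V+T|^2+2\zeta\,\Big|\epsilon_V+\frac T\zeta\Big|^2+(1+2\zeta)\,|\epsilon_A|^2\Big].
\end{equation}
The axial term alone yields
\begin{equation}
B_{ee}\ge2B_0\sum_\chi|\epsilon_A|^2=\tfrac12\,B_Z .
\label{axial}
\end{equation}
The minimum of the first two terms over complex $T$ is $\omega|\epsilon_V|^2$, where
\[
\omega=1+2\zeta-\frac{9\zeta}{2+\zeta}=\frac{2(1-\zeta)^2}{2+\zeta}\le1 .
\]
By the Cauchy-Schwarz inequality, the square bracket is therefore at least
\[
\omega\,\big(|\epsilon_V|^2+|\epsilon_A|^2\big)\ge\frac{\omega\,|\epsilon_\gamma|^2}{1+(1-4s^2)^2}.
\]
Since $4\int_0^1(1-\zeta)^2\,\omega\,d\zeta=648\ln(3/2)-262=0.741$, we find
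\[
B_{ee}\ge0.73\,B_0\sum_\chi\min_\zeta|\epsilon_\gamma|^2 .
\]
Inserting the lower bound on $C$, and using $\sqrt2\,\sqrt{48\pi^3\alpha}\,/(4\pi\alpha\sqrt{0.73})=59.5<60$, we arrive at eq.~(\ref{i3}).

\begin{thebibliography}{99}
\bibitem{Belle} Belle Collaboration, JHEP {\bf 10} (2021) 019.
\bibitem{BelleII} Belle II Collaboration, arXiv:2507.18236.
\bibitem{BelleIIg} Belle II Collaboration, arXiv:2608.23009.
\bibitem{IltanSundu} E. O. Iltan and H. Sundu, hep-ph/0305005.
\bibitem{Iltan} E. O. Iltan, hep-ph/0411091.
\bibitem{Omura} Y. Omura, E. Senaha and K. Tobe, arXiv:1511.08880.
\bibitem{NMC} {\it `Natural Masslessness Conservation' for neutrinos in two Higgs-doublet models}, hep-ph/9404246.
\bibitem{FCC} L. Allwicher et al., arXiv:2610.27057.
\bibitem{Nath} P. Nath and M. Yamaguchi, hep-ph/9902323; hep-ph/9903298.
\bibitem{Masip} M. Masip and A. Pomarol, hep-ph/9902467.
\bibitem{Barbieri} R. Barbieri, A. Pomarol, R. Rattazzi and A. Strumia, hep-ph/0405040.
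\bibitem{Delgado} A. Delgado and A. Falkowski, hep-ph/0702234.
\bibitem{Chivukula} R. S. Chivukula, E. H. Simmons, H.-J. He, M. Kurachi and M. Tanabashi, hep-ph/0410154.
\bibitem{Hirn} J. Hirn and V. Sanz, hep-ph/0702005.
\bibitem{Abe} T. Abe, R. Sato and K. Yagyu, JHEP {\bf 07} (2015) 064.
\bibitem{Ginzburg} I. F. Ginzburg and I. P. Ivanov, Phys. Rev. {\bf D72} (2005) 115010.
\bibitem{Hisano} J. Hisano, T. Moroi, K. Tobe and M. Yamaguchi, Phys. Rev. {\bf D53} (1996) 2442.
\end{thebibliography}
\end{document}
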